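\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\conj}{\mathsf{Conj}}
\newcommand{\cconj}{\overline{\mathsf{Conj}}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\theoremstyle{remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal homeomorphisms of tori and their linear parts}
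\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear part of a homeomorphism of $\T^n$ is the matrix by which it acts on the first homology group. We prove that $L\in GL(n,\Z)$ is the linear part of a minimal homeomorphism if and only if $1$ is an eigenvalue of $L$ and every irreducible factor of its characteristic polynomial has a root of modulus one. The homeomorphism can then be chosen uniquely ergodic and volume preserving. In particular, for every $n\ge5$ some minimal homeomorphism of $\T^n$ acts on homology with spectral radius greater than one. This answers a question of dos Santos and Urz\'ua-Luz.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a dynamical system is a homeomorphism of a compact metric space. It is \emph{minimal} if all its orbits are dense, and \emph{strictly ergodic} if, in addition, it has only one invariant probability measure. We write $\T^n=\R^n/\Z^n$, we denote Haar measure by $\Leb$ and topological entropy by $h$, and we identify an integer matrix with the homomorphism of tori that it defines. Irreducibility of polynomials is always meant over $\Q$.

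\begin{defn}
The \emph{linear part} of a homeomorphism $f$ of $\T^n$ is the unique matrix $L\in GL(n,\Z)$ to which $f$ is homotopic. A matrix is \emph{quasi-unipotent} if all its eigenvalues are roots of unity.
\end{defn}

We wish to know which homotopy classes contain a minimal homeomorphism. The classical examples, namely rotations and Furstenberg's skew products \cite{Fur}, have unipotent linear parts and zero entropy. Rees \cite{Re} constructed minimal homeomorphisms of tori with positive entropy, and B\'eguin, Crovisier and Le Roux \cite{BCL1,BCL2} obtained strictly ergodic ones with a great variety of measurable behavior. These constructions start from a known minimal map and perturb it by successive conjugations, so they produce no new linear parts.

Entropy can also be imposed by the homotopy class. If $L$ has eigenvalues $\lambda_1,\dots,\lambda_n$, then
$$
h(L)=\sum_{i=1}^n\log\max\{1,|\lambda_i|\},
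$$
and by a theorem of Misiurewicz and Przytycki \cite{MP} every continuous map homotopic to $L$ has entropy at least $h(L)$. By Kronecker's theorem, $h(L)>0$ unless $L$ is quasi-unipotent. So the issue is whether entropy of this kind is compatible with minimality.

Two obstructions are classical. By the Lefschetz formula, the linear part of a minimal homeomorphism must have the eigenvalue $1$. The other obstruction comes from Franks' semiconjugacy \cite{Fr} and involves the following notion.

\begin{defn}
A matrix $L\in GL(n,\Z)$ \emph{has a hyperbolic factor} if some irreducible factor of its characteristic polynomial has no root of modulus one.
\end{defn}

The matrices with eigenvalue $1$ thus fall into three disjoint classes:
\begin{enumerate}
\item[(I)] the quasi-unipotent ones,
\item[(II)] those with a hyperbolic factor,
\item[(III)] all the others.
\end{enumerate}
Class (II) contains no linear part of a minimal map. Class (III) is empty for $n\le4$. It is nonempty for every $n\ge5$, because there are Salem numbers of degree four (see Section \ref{s:ex}).

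Dos Santos and Urz\'ua-Luz \cite{SU} proved that for $n\le4$ the linear part of a minimal homeomorphism of $\T^n$ is quasi-unipotent, and that in these dimensions each matrix of class (I) is the linear part of a smooth minimal skew product. They left the case $n>4$ open:

\begin{que}\label{q}
Must the linear part of a minimal homeomorphism of $\T^n$, $n\ge5$, be quasi-unipotent?
\end{que}

We show that the answer is negative for every $n\ge5$. In fact the two classical obstructions are the only ones: every matrix of class (I) or (III) is the linear part of a strictly ergodic homeomorphism (Theorem \ref{char}). To our knowledge, no matrix of class (III) had been realized before.

The method is that of Downarowicz and Glasner \cite{DG}, which builds on Glasner and Weiss \cite{GW1} and is related to the approximation by conjugation of \cite{AK,FH}. In \cite{DG} one takes a generic element in the closure of the coboundaries over a strictly ergodic base. The approximating coboundaries come from fiber homeomorphisms which vary slowly along a Rokhlin tower and compress the fiber into a prescribed open set. Each compression misses an exceptional set. These sets are arranged so that any given point lies in few of them, which is condition (A) of \cite{DG}.

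Here the unperturbed map acts on the fiber by an automorphism $A$, possibly of positive entropy, and this causes two difficulties. First, the powers of $A$ magnify a slow variation exponentially. We therefore move points only along a vector whose $A$-orbit is bounded, and at a speed which does not depend on the target set. Second, an exceptional set of small measure is no longer harmless, since some orbits of $A$ may return to it all the time. We confine the exceptional sets to neighborhoods of finitely many pieces of hyperplanes and put these in general position. Such a use of general position is familiar from the study of small boundaries, see \cite{Li}.

Section \ref{s:char} derives the characterization from a theorem on generic skew products (Theorem \ref{main}), which is proved in Section \ref{s:gen}. Section \ref{s:ex} describes an example on $\T^5$ and shows that its measurable dynamics can be kept equal to that of the affine model. Our maps are only homeomorphisms, and the smooth version of Question \ref{q} is not settled here.

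\section{A characterization of the linear parts of minimal homeomorphisms}\label{s:char}

\begin{thm}\label{char}
For $n\ge1$ and $L\in GL(n,\Z)$ the following conditions are equivalent:
\begin{enumerate}
\item $L$ is the linear part of a minimal homeomorphism of $\T^n$;
\item $1$ is an eigenvalue of $L$, and $L$ has no hyperbolic factor;
\item $L$ is the linear part of a strictly ergodic homeomorphism $f$ of $\T^n$ which preserves $\Leb$ and satisfies $h(f)=h(L)$.
\end{enumerate}
\end{thm}

\begin{rems}
\begin{enumerate}
\item[a.] The implication $(1)\Rightarrow(2)$ is not new, and we include the short argument for completeness. The content of the theorem is $(2)\Rightarrow(3)$.
\item[b.] By \cite{MP}, the homeomorphism in (3) has the least entropy in its homotopy class.
\end{enumerate}
\end{rems}

\begin{proof}[Proof of the theorem]
$(1)\Rightarrow(2)$: Let $f$ be minimal, with linear part $L$. It has no fixed point, so its Lefschetz number $\det(I-L)$ vanishes.

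Suppose that an irreducible factor $q$ of the characteristic polynomial has no root of modulus one. The integer row vectors $\xi$ with $\xi\,q(L)=0$ form a lattice of some rank $k\ge1$, which is preserved by $\xi\mapsto\xi L^{\pm1}$. Let the rows of the $k\times n$ matrix $P$ be a basis of this lattice. Then $PL=BP$ for some $B\in GL(k,\Z)$ with $q(B)=0$. Hence $\R^k$ is the direct sum of the expanding and contracting subspaces of $B$.

Write $f(x)=Lx+g(x)$ with $g:\T^n\to\R^n$ continuous, and let $Pg=w^u+w^s$ be the decomposition along these two subspaces. The uniformly convergent series
$$
u=\sum_{i\ge0}B^{-i-1}\,w^u\circ f^i-\sum_{i\ge1}B^{i-1}\,w^s\circ f^{-i}
$$
satisfies $Bu-u\circ f=Pg$. Therefore $\pi(x)=Px+u(x)$ defines a continuous map $\T^n\to\T^k$ with $\pi\circ f=B\circ\pi$. It is homotopic to $P$, which has rank $k$, so it is nonzero on $H^k(\T^k;\R)$ and thus onto. Then $\pi^{-1}(0)$ is a nonempty proper closed invariant set, a contradiction.

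\medskip
$(2)\Rightarrow(3)$: Choose a maximal chain of subspaces of $\Q^n$ invariant under the transpose of $L$, beginning with a line of fixed vectors. Their intersections with $\Z^n$ are direct summands, so $\Z^n$ has a basis adapted to the chain. After conjugating in $GL(n,\Z)$, we may therefore assume that $L$ is block lower triangular, with diagonal blocks $A_1=(1),A_2,\dots,A_p$, where $A_j\in GL(d_j,\Z)$. By maximality of the chain, each $A_j$ has an irreducible characteristic polynomial. By (2), this polynomial has a root of modulus one.

Let $L_j$ be the upper left corner of $L$ formed by the first $j$ blocks. Thus
$$
L_j(z,y)=(L_{j-1}z,\ A_jy+B_jz)
$$
for some integer matrix $B_j$, and $h(L_j)=h(L_{j-1})+h(A_j)$. We construct strictly ergodic homeomorphisms $f_j$ with linear part $L_j$ and $h(f_j)\le h(L_j)$.

For $f_1$ take an irrational rotation of the circle. Given $f_{j-1}$, consider
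$$
T(z,y)=(f_{j-1}(z),\ A_jy+B_jz),
$$
which is homotopic to $L_j$. Theorem \ref{main} below provides a strictly ergodic homeomorphism $f_j$, homotopic to $T$, with $h(f_j)\le h(f_{j-1})+h(A_j)\le h(L_j)$.

The last map $f_p$ has linear part $L$, and $h(f_p)=h(L)$ by \cite{MP}. Its invariant measure is nonatomic and has full support. By the Oxtoby--Ulam theorem \cite{OU}, such a measure is carried to $\Leb$ by a homeomorphism $\Psi$ of $\T^n$. Composing $\Psi$ with an automorphism, we may assume that its linear part is the identity. Then $f=\Psi f_p\Psi^{-1}$ is as required.

\medskip
Finally, (3) obviously implies (1).
\end{proof}

\section{A generic extension in $\cconj(T)$ is strictly ergodic}\label{s:gen}

We fix the following data:
\begin{itemize}
\item an infinite strictly ergodic system $(Z,S)$, with invariant measure $\nu$;
\item a matrix $A\in GL(d,\Z)$ whose characteristic polynomial is irreducible and has a root $\lambda$ of modulus one;
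\item a continuous map $\psi:Z\to\T^d$.
\end{itemize}
Let $X=Z\times\T^d$, with the maximum metric and the measure $m=\nu\times\Leb$, and let
$$
T(z,y)=(Sz,\ Ay+\psi(z)).
$$
For $x=(z,y)\in X$ and $v\in\R^d$ we put $x+v=(z,y+v)$. Then
\begin{equation}\label{aff}
T^i(x+v)=T^ix+A^iv\qquad(i\in\Z).
\end{equation}

Let $\Gcal$ be the group of all homeomorphisms of $X$ of the form $x\mapsto x+u(x)$, with $u:X\to\R^d$ continuous. By \eqref{aff}, it is normalized by $T$. Set
$$
\conj(T)=\{HTH^{-1}:H\in\Gcal\},
$$
and let $\cconj(T)$ be the closure of this set in the group of homeomorphisms of $X$ with the uniform topology. This is a Polish space. As usual, a property is called \emph{generic} if it holds on a dense $G_\delta$ subset.

Each element of $\conj(T)$ has the form $x\mapsto Tx+w(x)$ with $w:X\to\R^d$ continuous. The same is true of each $f\in\cconj(T)$, since $f$ differs from a nearby element of $\conj(T)$ by a small vector which depends continuously on $x$. In particular $f$ is an extension of $S$ and is homotopic to $T$.

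\begin{thm}\label{main}
A generic $f\in\cconj(T)$ is strictly ergodic and satisfies $h(f)\le h(S)+h(A)$.
\end{thm}

\begin{rems}
\begin{enumerate}
\item[a.] For $A=(1)$ and $\psi=0$, the set $\conj(T)$ consists of skew products given by coboundaries, and we are in the setting of \cite{GW1,DG}.
\item[b.] The map $T$ itself may be far from minimal. If $\psi=0$, every periodic orbit $O$ of $A$ gives a closed invariant set $Z\times O$.
\item[c.] The generic extension in \cite{DG} is measure-theoretically isomorphic to its base. This fails here in general: if $S$ is a circle rotation and $h(A)>0$, then every $f\in\cconj(T)$ has positive entropy by \cite{MP}.
\end{enumerate}
\end{rems}

\begin{proof}
The argument has three steps. We first show that any point can be given a nearly correct ergodic average by a bounded shift in one fixed direction (Lemma \ref{avg}). We then realize these shifts, for most points at once, by flows of bounded speed (Lemma \ref{compress}). Finally, we run the flows slowly along a Rokhlin tower (Lemma \ref{approx}).

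For $\varphi\in C(X)$ write $\varphi_N=\frac1N\sum_{i=0}^{N-1}\varphi\circ T^i$.

\begin{lem}\label{avg}
There is a nonzero vector $e\in\R^d$, with $|A^ie|\le1$ for all $i\in\Z$, which has the following property. For every real $\varphi\in C(X)$ and $\ep>0$ there are $R>0$ and $N_0$ such that, for all $N\ge N_0$, the open set
$$
\Bigl\{x\in X:\ \Bigl|\varphi_N(x)-\int\varphi\,dm\Bigr|<\ep\Bigr\}
$$
meets every segment $x+[0,R]e$, $x\in X$.
\end{lem}

\begin{proof}
Let $v\in\C^d$ be a nonzero vector with $Av=\lambda v$. The vectors $\xi\in\Q^d$ with $\xi\cdot v=0$ form a proper subspace, invariant under the transpose of $A$. By irreducibility this subspace is zero. So we can choose $\omega\in\C$, outside a countable union of lines, such that
$$
\re(\omega\lambda^i\,\xi\cdot v)\ne0\qquad\text{for all } i\in\Z,\ \xi\in\Z^d\setminus\{0\}.
$$
We also take $|\omega||v|\le1$, and put $e=\re(\omega v)$. Then $e\neq0$, and $A^ie=\re(\omega\lambda^iv)$ has norm at most $1$.

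We claim that for every $\varphi\in C(X,\C)$
\begin{equation}\label{mean}
\lim_{R\to\infty}\ \limsup_{N\to\infty}\ \sup_{x\in X}\ \Bigl|\frac1R\int_0^R\varphi_N(x+te)\,dt-\int\varphi\,dm\Bigr|=0 .
\end{equation}
The functions satisfying \eqref{mean} form a uniformly closed linear space. It is thus enough to consider $\varphi(z,y)=g(z)\exp(2\pi\sqrt{-1}\,\xi\cdot y)$, with $g$ continuous, $|g|\le1$ and $\xi\in\Z^d$.

For $\xi=0$, \eqref{mean} follows from the unique ergodicity of $S$. For $\xi\ne0$ we have $\int\varphi\,dm=0$, and by \eqref{aff} the supremum in \eqref{mean} is at most
$$
\frac1N\sum_{i=0}^{N-1}F_R(\lambda^i),\qquad\text{where}\quad F_R(\zeta)=\frac1{\max\{1,\ \pi R\,|\re(\omega\zeta\,\xi\cdot v)|\}}.
$$
As $N\to\infty$, this tends to the integral of $F_R$ with respect to the Haar measure of the closed subgroup of the unit circle generated by $\lambda$. The function $\zeta\mapsto\re(\omega\zeta\,\xi\cdot v)$ has only two zeros on the unit circle, and neither is a power of $\lambda$. So, whether the subgroup is finite or not, $F_R\to0$ almost everywhere on it as $R\to\infty$. Bounded convergence gives \eqref{mean}.

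For real $\varphi$, the continuous function $t\mapsto\varphi_N(x+te)$ takes its mean value somewhere on $[0,R]$. The lemma follows.
\end{proof}

The vector $e$ is fixed from now on. The next lemma plays the part of condition (A) in \cite{DG}. What matters is that the speed and the running time of the flows do not depend on the sets $V_j$, however small these may be. The sets $C_j$ will be needed only in Section \ref{s:ex}.

\begin{lem}\label{compress}
Let $R>0$. For $0\le j<M$, let $V_j\subset\T^d$ be an open set meeting every segment $y+[0,R]e$, let $C_j\subset V_j$ be compact, and let $P_j$ be an invertible affine map of $\T^d$. Then there are smooth functions $\chi_j:\T^d\to[0,1]$, vanishing on $C_j$, such that the time-$R$ maps $\kappa^j$ of the vector fields $\chi_je$ satisfy
$$
\#\{j:\ \kappa^j(P_jy)\notin V_j\}\le d\qquad\text{for every }y\in\T^d .
$$
\end{lem}

\begin{proof}
By a \emph{box} we mean a small set $B=c+Q+[-a,a]e\subset\T^d$, where $a>0$ and $Q$ is a closed cube centered at $0$ in the hyperplane $e^\perp$. The boundary of $B$ consists of the two \emph{ends} $c+Q\pm ae$ and the \emph{side} $c+\partial Q+[-a,a]e$. Here $\partial Q$ and $\inte Q$ are taken in $e^\perp$; for $d=1$ the side is empty.

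\smallskip
\emph{A single open set.} Fix $j$ and omit it from the notation. As $B$ runs over the boxes contained in $V$, the open sets $\inte B-[0,R]e$ cover $\T^d$. So there are finitely many boxes in $V$ whose union $\Delta$ meets every segment $y+[0,R]e$ and whose interiors cover $C$. These properties persist if all the boxes are translated by the same small vector.

Let $\Sigma$ be the union, over these boxes, of their ends and of the sets $(\text{side of }B)-[0,R]e$. It is compact and contains the boundaries of the boxes. Its preimage in $\R^d$ is covered by countably many affine hyperplanes.

We claim that for every compact $K$ disjoint from $\Sigma$ there is a smooth $\chi:\T^d\to[0,1]$, vanishing on $\Delta$, such that the time-$R$ map of $\chi e$ sends $K$ into $V$.

The set $K'=K\setminus\Delta$ is compact, and the compact set $K'+[0,R]e$ misses the sides of the boxes. Enlarge each box $B=c+Q+[-a,a]e$ to a box $B'=c+Q'+[-a',a']e$ containing $B$ in its interior. If the enlargement is slight enough, then $B'\subset V$, $B'\cap K'=\emptyset$, and
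\begin{equation}\label{rim}
\bigl(c+(Q'\setminus\inte Q)+[-a',a']e\bigr)\cap\bigl(K'+[0,R]e\bigr)=\emptyset .
\end{equation}
Choose $\chi$ equal to $0$ on $\Delta$ and to $1$ outside the union of the enlarged boxes.

The points of $K\cap\Delta$ do not move, and they lie in $V$. A point $y\in K'$ moves with velocity $e$ until the first time $t_0\in(0,R]$ at which $y+t_0e$ belongs to some $B'$. By \eqref{rim}, $y+t_0e=c+q+se$ with $q\in\inte Q$. By the minimality of $t_0$ we have $s=-a'$. The point $c+q-ae$ lies further along the same line and is a zero of $\chi$. Hence from time $t_0$ on the trajectory stays between $c+q-a'e$ and $c+q-ae$, and so inside $B'\subset V$. This proves the claim.

\smallskip
\emph{General position.} Let $\Sigma_j$ be the set constructed for $V_j$, and put $\Sigma_j'=P_j^{-1}\Sigma_j$. By translating the $j$th family of boxes we may replace $\Sigma_j'$ by $\Sigma_j'+\tau_j$, for any sufficiently small $\tau_j\in\R^d$.

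Suppose that the sets $\Sigma_j'+\tau_j$, $j\in J$, have a common point, where $\#J=d+1$. Lifting it to a point $y\in\R^d$, we obtain equations
$$
\ell_j(y)=c_j+\ell_j(\tau_j)\qquad(j\in J),
$$
in which the nonzero linear forms $\ell_j$ and the numbers $c_j$ belong to countable families that do not depend on the translations. Any $d+1$ linear forms on $\R^d$ satisfy a nontrivial relation $\sum_{j\in J} a_j\ell_j=0$. Then $\sum_{j\in J} a_j(c_j+\ell_j(\tau_j))=0$, which places $(\tau_0,\dots,\tau_{M-1})$ in one of countably many affine hyperplanes. We choose small translations outside all these hyperplanes.

Thus we may assume that no $d+1$ of the compact sets $\Sigma'_j$ have a common point. The same then holds for sufficiently small open neighborhoods $U_j\supset\Sigma_j'$. Apply the claim to the compact sets $K_j=\T^d\setminus P_jU_j$. The resulting maps satisfy $\kappa^j(P_jy)\in V_j$ whenever $y\notin U_j$, and each $y$ lies in at most $d$ of the $U_j$.
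\end{proof}

The category argument rests on the following approximation statement.

\begin{lem}\label{approx}
Let $\varphi\in C(X,[0,1])$, $0<\ep<1$ and $\delta>0$. There is $H\in\Gcal$ such that $HTH^{-1}$ is within uniform distance $\delta$ of $T$ and
$$
\Bigl|\int\varphi\circ H\,d\mu-\int\varphi\,dm\Bigr|\le4\ep
$$
for every $T$-invariant probability measure $\mu$.
\end{lem}

\begin{proof}
Put $I=\int\varphi\,dm$, and take $R$ and $N_0$ from Lemma \ref{avg}. Choose positive integers $k$, $N$, $M$, in this order, with
$$
\frac Rk\le\delta,\qquad N\ge N_0,\quad\frac{2k}N<\ep,\qquad\frac dM<\ep .
$$
Let $V=\{x:|\varphi_N(x)-I|<\ep\}$, and let $V_z=\{y:(z,y)\in V\}$. Each $V_z$ meets every segment $y+[0,R]e$.

\smallskip
\emph{The flows.} Write $T^{jN}(z,y)=(S^{jN}z,P^z_jy)$. For each $z\in Z$ apply Lemma \ref{compress} to the sets $V_{S^{jN}z}$ and the affine maps $P_j^z$, $0\le j<M$, with $C_j=\emptyset$. This gives functions $\chi_{z,j}$ and time-$R$ maps $\kappa^{z,j}$. The set of pairs $(z',y)$ such that
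\begin{equation}\label{good}
\bigl(S^{jN}z',\ \kappa^{z,j}(P_j^{z'}y)\bigr)\in V\quad\text{for at least $M-d$ indices $j$}
\end{equation}
is open and contains $\{z\}\times\T^d$. So it contains $O_z\times\T^d$ for some open neighborhood $O_z$ of $z$. Finitely many of these neighborhoods, say $O_{z_1},\dots,O_{z_p}$, cover $Z$.

The measure $\nu$ is ergodic and nonatomic. By Rokhlin's lemma and the regularity of $\nu$, there are compact sets $K_a\subset O_{z_a}$, $1\le a\le p$, such that the sets $S^iK_a$ ($0\le i<MN$, $1\le a\le p$) are pairwise disjoint and have total measure greater than $1-\ep$. Choose open sets $W_a\supset K_a$ so small that the corresponding sets $S^iW_a$ are still pairwise disjoint. Choose also continuous functions $b_a:Z\to[0,1]$, equal to $1$ on $K_a$, with compact support in $W_a$.

Define $\chi:X\to[0,1]$ by
$$
\chi(S^{jN}z,y)=b_a(z)\,\chi_{z_a,j}(y)\qquad(z\in W_a,\ 0\le j<M),
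$$
and $\chi=0$ elsewhere. Let $(\kappa_s)_{s\in\R}$ be the flow of the fiberwise vector field $\chi e$. On the fiber over $S^{jN}z$, with $z\in W_a$, the map $\kappa_s$ is the time-$b_a(z)s$ map of $\chi_{z_a,j}e$. Hence $\kappa_s\in\Gcal$, and
\begin{equation}\label{speed}
\kappa_sx=x+u_s(x)e,\qquad|u_s(x)-u_{s'}(x)|\le|s-s'| .
\end{equation}
The flow is supported over the set $W=\bigcup_a\bigcup_{j<M}S^{jN}W_a$, and the sets $W,SW,\dots,S^{N-1}W$ are pairwise disjoint. By \eqref{good}, for every $x\in K_a\times\T^d$,
\begin{equation}\label{good2}
\kappa_R(T^{jN}x)\in V\quad\text{for at least $M-d$ indices }j\in\{0,\dots,M-1\}.
\end{equation}

\smallskip
\emph{The conjugacy.} For $0\le r\le N$ let
$$
s_r=\frac Rk\min\{r,\ N-r,\ k\}.
$$
Thus $s_0=s_N=0$, $|s_{r+1}-s_r|\le\delta$, and $s_r=R$ for $k\le r\le N-k$. Let $H\in\Gcal$ be the product of the maps $T^r\kappa_{s_r}T^{-r}$, $0\le r<N$, whose supports are disjoint. Then
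\begin{equation}\label{H}
H(T^rw)=T^r(\kappa_{s_r}w)\qquad(w\in W\times\T^d,\ 0\le r\le N).
\end{equation}
For $r<N$ this is the definition. For $r=N$ it holds because $H$ is the identity outside the fibers over $SW\cup\dots\cup S^{N-1}W$, a set which is disjoint from $S^NW$.

The uniform distance from $HTH^{-1}$ to $T$ equals $\sup_x\dist(HTx,THx)$. If $x=T^rw$ with $w\in W\times\T^d$ and $0\le r<N$, then \eqref{aff}, \eqref{speed} and \eqref{H} give
$$
HTx=THx+\bigl(u_{s_{r+1}}(w)-u_{s_r}(w)\bigr)A^{r+1}e ,
$$
and the last vector has norm at most $\delta$. Every other point $x$ satisfies $Hx=x$ and $HTx=Tx$. This proves the first assertion.

\smallskip
\emph{The integrals.} Let $K=\bigcup_aK_a$, let $x\in K\times\T^d$, and put $x_j=T^{jN}x$ for $0\le j<M$. By \eqref{H}, we have $H(T^rx_j)=T^r(\kappa_Rx_j)$ for all but at most $2k$ values of $r\in\{0,\dots,N-1\}$. So $(\varphi\circ H)_N(x_j)$ differs from $\varphi_N(\kappa_Rx_j)$ by less than $\ep$. If $\kappa_Rx_j\in V$, it therefore differs from $I$ by less than $2\ep$. By \eqref{good2} and the inequality $d/M<\ep$, we obtain
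\begin{equation}\label{col}
|(\varphi\circ H)_{MN}(x)-I|\le3\ep\qquad(x\in K\times\T^d).
\end{equation}

Let $\mu$ be $T$-invariant. It projects to $\nu$, so the union $Y$ of the disjoint sets $T^i(K\times\T^d)$, $0\le i<MN$, has $\mu(Y)=MN\nu(K)>1-\ep$. By invariance and \eqref{col},
$$
\Bigl|\int_Y(\varphi\circ H-I)\,d\mu\Bigr|=MN\,\Bigl|\int_{K\times\T^d}\bigl((\varphi\circ H)_{MN}-I\bigr)\,d\mu\Bigr|\le3\ep .
$$
The complement of $Y$ contributes at most $\ep$, since $|\varphi\circ H-I|\le1$. This proves Lemma \ref{approx}.
\end{proof}

We can now apply Baire's theorem. For $\varphi\in C(X,[0,1])$ and $\eta>0$, let $\Ucal(\varphi,\eta)$ consist of those $f\in\cconj(T)$ such that
$$
\Bigl|\int\varphi\,d\mu-\int\varphi\,d\mu'\Bigr|<\eta
$$
for all $f$-invariant probability measures $\mu,\mu'$. For a nonempty open set $U\subset X$, let $\Vcal(U)$ consist of those $f\in\cconj(T)$ with $\bigcup_{i\in\Z}f^iU=X$. Both sets are open: the first by weak$^*$ compactness, and the second by compactness of $X$.

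To see that they are dense, fix $G\in\Gcal$ and apply Lemma \ref{approx} to $\varphi\circ G$. The map
$$
f=(GH)\,T\,(GH)^{-1}\in\conj(T)
$$
is as close to $GTG^{-1}$ as we wish, provided $\delta$ is small. Its invariant measures are the measures $(GH)_*\mu$ with $\mu$ invariant under $T$. So each of them gives $\varphi$ an integral within $4\ep$ of $\int\varphi\circ G\,dm$. If $8\ep<\eta$, then $f\in\Ucal(\varphi,\eta)$.

For $\Vcal(U)$, take a nonzero $\varphi$ supported in $U$. Since $m$ has full support, we may choose $4\ep<\int\varphi\circ G\,dm$. Then every $f$-invariant measure gives positive mass to $U$. The closed invariant set $X\setminus\bigcup_if^iU$ carries no invariant measure and is therefore empty. Thus $f\in\Vcal(U)$.

Now intersect the sets $\Ucal(\varphi,1/i)$ and $\Vcal(U)$, with $\varphi$ in a countable dense subset of $C(X,[0,1])$, $i\ge1$, and $U$ in a countable base. We obtain a dense $G_\delta$ set of strictly ergodic maps.

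It remains to bound the entropy, for which we use a semicontinuity argument as in \cite{GW2}. Let $\alpha$ be a finite open cover of $X$. The least cardinality of a subcover of $\bigvee_{i<N}f^{-i}\alpha$ does not increase under a small perturbation of $f$. Hence $h(f,\alpha)$, being an infimum over $N$, is upper semicontinuous in $f$. Using a sequence of covers with mesh tending to zero, we see that $\{f:h(f)\le h(T)\}$ is a $G_\delta$ set. It contains $\conj(T)$, so it is dense in $\cconj(T)$.

Finally, by Bowen's inequality \cite[Theorem 17]{Bo}, $h(T)$ is at most $h(S)$ plus the supremum of the entropies of $T$ on the fibers. By \eqref{aff}, each of these entropies equals $h(A)$. So $h(T)\le h(S)+h(A)$, and Theorem \ref{main} is proved.
\end{proof}

\section{An example and isomorphic models}\label{s:ex}

Consider the matrix
$$
A=\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&0&0&1\\-1&1&1&1\end{pmatrix},
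$$
whose characteristic polynomial is $q(x)=x^4-x^3-x^2-x+1$. With $t=x+x^{-1}$, the equation $q(x)=0$ becomes $t^2-t-3=0$. The value $t=(1-\sqrt{13})/2$ gives two nonreal roots of modulus one. The value $t=(1+\sqrt{13})/2$ gives the real roots $\beta$ and $\beta^{-1}$, where $\beta=1.722\ldots$ is a Salem number. The polynomial $q$ is irreducible, since it has no rational root and the two nonreal roots have an irrational sum.

For every $n\ge5$, the block diagonal matrix $L=\operatorname{diag}(I_{n-4},A)$ is therefore of class (III). By Theorem \ref{char}, it is the linear part of a strictly ergodic, volume preserving homeomorphism of $\T^n$ with entropy $\log\beta$. This answers Question \ref{q}. By \cite{SU}, five is the lowest dimension in which such an example can exist.

\medskip

Let us return to the setting of Section \ref{s:gen}. When $m$ is ergodic, most points have correct averages from the outset and need not be moved. One can then remove all the other invariant measures without changing the measurable dynamics of $m$.

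\begin{thm}\label{iso}
Suppose that $m$ is ergodic for $T$. Then every neighborhood of $T$ in $\cconj(T)$ contains a strictly ergodic homeomorphism which, with its invariant measure, is isomorphic to $(X,m,T)$.
\end{thm}

\begin{proof}
We first show that in Lemma \ref{approx} one can also require
\begin{equation}\label{small}
m\{x:Hx\ne x\}\le\ep .
\end{equation}
In the notation of that lemma, put
$$
a_N(z)=N\int_{\T^d}|\varphi_N(z,y)-I|\,dy .
$$
These functions are continuous and nonnegative. They satisfy $a_{N+N'}\le a_N+a_{N'}\circ S^N$, because the fiber maps of $T$ preserve $\Leb$. By the ergodic theorem, $\frac1N\int a_N\,d\nu\to0$.

Furman's theorem \cite[Theorem 1]{Fu} states that, for a continuous subadditive sequence over a uniquely ergodic system,
$$
\limsup_N\ \sup_z\ \frac1Na_N(z)\le\lim_N\frac1N\int a_N\,d\nu .
$$
So $a_N/N\to0$ uniformly. Taking $N$ large and using Markov's inequality, we get $\Leb(V_z)>1-\ep$ for all $z$. In each application of Lemma \ref{compress} we can now use compact sets $C_j$ of measure greater than $1-\ep$. In every fiber, the flow $\kappa_s$ then moves a set of measure at most $\ep$. By \eqref{H} the same holds for $H$, which gives \eqref{small}.

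Let $\Wcal_1,\Wcal_2,\dots$ enumerate the countably many open sets $\Ucal(\varphi,1/i)$ and $\Vcal(U)$ used in Section \ref{s:gen}. Fix a complete metric on $\cconj(T)$ and a closed ball $\Dcal_0$ centered at $T$ and contained in the given neighborhood. Put $G_0=\mathrm{id}$. The density argument of Section \ref{s:gen}, together with \eqref{small}, lets us choose successively $H_k\in\Gcal$ and closed balls $\Dcal_k$ of positive radius less than $2^{-k}$ such that:
\begin{itemize}
\item $m\{x:H_kx\ne x\}\le2^{-k}$;
\item $\Dcal_k$ is centered at $f_k=G_kTG_k^{-1}$, where $G_k=G_{k-1}H_k$;
\item $\Dcal_k\subset\Dcal_{k-1}\cap\Wcal_k$.
\end{itemize}
The limit $f=\lim f_k$ belongs to $\Dcal_0$ and to every $\Wcal_k$, so it is strictly ergodic.

By the Borel--Cantelli lemma, the Borel set $X_0$ of points fixed by all but finitely many $H_k$ has full measure. For $x\in X_0$ the sequence $G_kx$ is eventually constant. Denote its final value by $\Phi(x)$. The map $\Phi$ is Borel, and it is injective on $X_0$ because every $G_k$ is injective. If both $x$ and $Tx$ lie in $X_0$, then for large $k$
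$$
\Phi(Tx)=G_kTx=f_kG_kx=f_k\Phi(x),
$$
whence $\Phi(Tx)=f\Phi(x)$. Thus $\Phi_*m$ is the invariant measure of $f$. An injective Borel map has a Borel image and a Borel inverse, so $\Phi$ is an isomorphism.
\end{proof}

As an illustration, take the matrix $A$ above, an irrational number $\alpha$, and
$$
T(\theta,y)=(\theta+\alpha,\ Ay)\qquad\text{on }\T\times\T^4 .
$$
No eigenvalue of $A$ is a root of unity, so $A$ is isomorphic to a Bernoulli shift \cite{Ka}, and $T$ is ergodic for $\Leb$. The minimal sets $\T\times O$, with $O$ a periodic orbit of $A$, have a dense union. Nevertheless, arbitrarily close to $T$ there are strictly ergodic homeomorphisms of $\T^5$ isomorphic to $(\T^5,\Leb,T)$. The existence of some strictly ergodic model of this system on a torus already follows from \cite{BCL2}. What Theorem \ref{iso} adds is that the model can be found next to $T$, and hence in its homotopy class.

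\medskip

Our construction gives no differentiability. When $A$ has an eigenvalue off the unit circle, conjugating by $T^r$ multiplies some derivatives by a factor exponential in $r$, while the slow variation of $s_r$ gains only a factor $R/k$. The following problem therefore remains.

\begin{que}
Is there a minimal $C^1$ diffeomorphism of a torus whose linear part is not quasi-unipotent?
\end{que}

\end{document}
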